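# Phase boundary and critical exponents of the impure anisotropic XY ferromagnet near the percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract:** The anisotropic XY ferromagnet with quenched nonmagnetic impurity is studied rigorously, for bilinear exchange anisotropy ($\lambda$) and for single-site anisotropy ($D$). At low temperature $T$, its spin correlation is bounded above and below by the connectivity of site percolation, with the impurity concentration $p$ increased by $e^{-(\sigma+o(1))/T}$. Here $\sigma$ is the domain wall energy of a single chain. Consequently $T_c\sim\sigma/\ln[1/(p_c-p)]$ as $p$ approaches the percolation threshold $p_c$. For bilinear exchange anisotropy $\sigma=4\sqrt\lambda$. For single-site anisotropy $\sigma=2$ whenever $D\ge1/2$. Thus the linear laws fitted to Monte Carlo data fail at strong dilution. At the end point of the critical line the two anisotropies have the same critical exponents, those of percolation. The results hold in every dimension $d\ge2$, and also for easy-axis Heisenberg spins.

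## I. Introduction

Anisotropy favours order in a planar ferromagnet, and nonmagnetic impurity opposes it. Mallick and Acharyya [1] simulated this competition on the cubic lattice. They found a pseudocritical temperature linear in the anisotropy and in the impurity concentration. From exponents fitted on lattices of side at most 25, they concluded that the two types of anisotropy belong to different universality classes.

*What is known rigorously about the diluted phase boundary?* For isotropic XY spins, Dario and Garban [2] proved that the transition survives on every supercritical percolation cluster. Pei [3] recently proved that the planar critical curve is locally Lipschitz. Neither result determines how $T_c$ vanishes at the threshold, where simulations of the isotropic model indicate a power law [4]. For discrete spins the answer is known: $e^{-2J/T_c}$ is of order $p_c-p$ in the Ising model. This was proved for bond dilution in [5,6] and for site dilution by Chayes and Schonmann [7]. These proofs use the fact that a bond breaks at a fixed energy cost. Continuous spins can spread a reversal over many bonds, at a cost that depends on the shape of the cluster.

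Scaling theories regard the critical cluster as a network of one-dimensional links [8,9], and Stinchcombe [10] treated dilute anisotropic magnets by scaling methods. This picture suggests that the wall energy $\sigma$ of a chain should replace $2J$. We know of no proof for continuous spins.

*Can the phase boundary be found exactly near the threshold, and does the type of anisotropy change the exponents there?* We prove that

$$\frac{\sigma}{T_c}=\ln\frac1{p_c-p}+O\!\left(\Big(\ln\ln\frac1{p_c-p}\Big)^{d+1}\right),\tag{1}$$

and that the exponents at $(p,T)=(p_c,0)$ do not depend on the anisotropy. Both statements follow from one comparison of correlations, valid at all large distances and uniformly in the volume.

Section II defines the model. Section III develops the method, Section IV states and proves the results, and Section V summarises them.

## II. The impure anisotropic ferromagnet

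Let $\Lambda$ be a box in $\mathbb Z^d$, $d\ge2$, with free or periodic boundary conditions. Distances are graph distances in $\Lambda$. Each site is independently vacant ($\eta_i=0$) with probability $p$, and occupied ($\eta_i=1$) otherwise. A bond is occupied if both its ends are.

An occupied site carries a unit vector $S_i=(x_i,y_i)\in\mathbb R\times\mathbb R^{n-1}$, $n\ge2$, with the uniform a priori measure. The XY model of [1] is the case $n=2$. In units $J=k=1$, with $\beta=1/T$, $a=1+\lambda$ and $b=1-\lambda$,

$$H=-\sum_{\langle ij\rangle}\eta_i\eta_j\,(a\,x_ix_j+b\,y_i\cdot y_j)-D\sum_i\eta_i\,(x_i^2-|y_i|^2).$$

We assume $0\le\lambda\le1$, $D\ge0$ and $\lambda+D>0$. Up to a constant, $H$ is the sum over occupied bonds and sites of

$$h(S,S')=a(1-xx')-b\,y\cdot y',\qquad V(S)=2D|y|^2 .$$

Write $o=(1,0)$. Since $h=b(1-S\cdot S')+2\lambda(1-xx')$,

$$h(S,S')\ge\lambda(|y|^2+|y'|^2),\qquad h(o,S')\le a|y'|^2\ \text{ if }x'\ge0.\tag{2}$$

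The **wall energy** is

$$\sigma=\inf\sum_{k\in\mathbb Z}\big[h(S_k,S_{k+1})+V(S_k)\big],$$

where the infimum runs over chains equal to $o$ far to the left and to $-o$ far to the right.

The correlation of the order parameter is $G^\Lambda(u,v)=\mathbb E[\eta_u\eta_v\langle x_ux_v\rangle]$, where $\mathbb E$ averages over the impurities. Let $G$ be its upper limit along free boxes increasing to $\mathbb Z^d$. (For $n=2$ the limit exists by Ginibre's inequality [11], but we do not need this.) Define

$$M^2=\liminf_{|v|\to\infty}G(0,v),\qquad \chi=\sum_vG(0,v),\qquad \xi^{-1}=-\limsup_{k\to\infty}\frac1k\ln G(0,ke_1),$$

and $T_c=\sup\{T:M>0\}$. In the disordered phase $\chi/T$ is the susceptibility.

Let $\tau_p^\Lambda(u,v)$ be the probability that an occupied path joins $u$ to $v$. Let $\tau_p$ be its infinite-volume limit, and $\Theta(p)$ the density of the infinite cluster. The threshold $p_c\in(0,1)$ is a concentration of *vacancies*, about $0.688$ for $d=3$. We use the following standard facts [12]:

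- For $p<p_c$, $\tau_p(0,v)\to\Theta(p)^2>0$ as $|v|\to\infty$.
- For $p>p_c$, $\tau_p(0,v)$ decays exponentially.
- The mean cluster size diverges as $p\downarrow p_c$.

Fix $p_0>0$ with $p_0<p_c<1-p_0$, and assume $p\in[p_0,1-p_0]$. The positive constants $c,C$ depend only on $d,n,\lambda,D,p_0$. So does the meaning of "small $T$".

## III. Methodology

We represent correlations by open paths and estimate the probability that a bond is closed. We then convert rare closed bonds into additional impurities.

### *(a) Cluster representation*

Fix $\eta$. Fold each spin into a hemisphere by setting $\phi_i=(\rho_i,y_i)$ with $\rho_i=|x_i|$. The energy of a bond $e=ij$ is $h(\phi_i,\phi_j)$, plus

$$g_e=2a\rho_i\rho_j$$

if the signs of $x_i$ and $x_j$ differ. Given $\phi$, the signs therefore form an Ising ferromagnet. Its Edwards–Sokal representation [13,14] gives a joint law $\mu$ for $\phi$ and a configuration $\omega$ of open and closed occupied bonds. Its weight is

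$$e^{-\beta(\sum h+\sum V)(\phi)}\prod_{e\text{ closed}}e^{-\beta g_e}\prod_{e\text{ open}}(1-e^{-\beta g_e})\;2^{k(\omega)},\tag{3}$$

where $k(\omega)$ counts open clusters. Moreover,

$$\langle x_ux_v\rangle=\mu\big[\rho_u\rho_v\mathbf 1\{u\leftrightarrow v\}\big].\tag{4}$$

Given all other variables, a bond is closed with probability at least $e^{-\beta g_e}\ge e^{-4\beta}$.

### *(b) Energy estimates*

Put $A=a/(\lambda+D/d)$ and $\alpha=A/(1+A)<1$.

Consider folded spins $\phi_{-r},\dots,\phi_{-1},\phi_1,\dots,\phi_r$ on a path of $2r$ sites. Let $F_r$ be the sum of their $h$ and $V$ terms, plus $g$ of the middle bond. Define

$$\sigma_r^-=\min F_r,\qquad \sigma_r^+=\min\big[F_r+h(o,\phi_{-r})+h(\phi_r,o)\big].$$

**Lemma 1.** *For $r\ge2$,* $\;0<\sigma_1^-\le\sigma_r^-\le\sigma\le\sigma_r^+\le\sigma_r^-+C\alpha^r$.

*Proof.* By (2), $F_1\ge(\lambda+2D)(|y_{-1}|^2+|y_1|^2)+2a\rho_{-1}\rho_1$. This is positive on a compact set, so $\sigma_1^->0$.

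All energy terms are nonnegative, which gives $\sigma_1^-\le\sigma_r^-$. Every wall has a bond where the sign changes, and keeping only the $2r$ sites around it gives $\sigma_r^-\le\sigma$. Conversely, extend a minimiser for $\sigma_r^+$ by $o$ and reverse the signs on its right half. This gives $\sigma\le\sigma_r^+$.

Now take a minimiser of $F_r$, and put

$$t_k=\sum_{j=k+1}^r[h(\phi_{j-1},\phi_j)+V(\phi_j)].$$

Moving $\phi_{k+1},\dots,\phi_r$ to $o$ cannot lower $F_r$, so $t_k\le a|y_k|^2$ for $k\ge1$. For $k\ge2$, (2) gives $a|y_k|^2\le A(t_{k-1}-t_k)$. Hence $t_1\le a$ and $t_k\le\alpha t_{k-1}$, so

$$h(\phi_r,o)\le a|y_r|^2\le At_{r-1}\le C\alpha^r .$$

The left end is treated in the same way. ∎

For small $T$ we choose

$$r=\left\lceil\frac{2\ln\beta}{\ln(1/\alpha)}\right\rceil,\qquad R=3r+1,\qquad \Gamma=(\ln\beta)^{d+1}.$$

Then $\alpha^r\le T^2$ and $R^d\ln\beta\le C\Gamma$. By Lemma 1, $|\sigma_r^\pm-\sigma|\le T$.

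For an occupied bond $e$, let $B_k$ be the set of sites reached from an end of $e$ in at most $k$ steps along occupied bonds. Let $E_k$ be the sum of $V$ over $B_k$ and of $h$ over the occupied bonds meeting $B_k$. Fix arbitrary folded spins outside $B_R$, and regard $E=E_R$ as a function of the folded spins inside.

The next lemma shows that the boundary spins have almost no effect near $e$, whatever the shape of the cluster. Its proof is a discrete form of Widman's hole-filling argument [15].

**Lemma 2.** *For small $T$, every configuration satisfies $E_{r+1}\le E-\min E+T$. Moving all spins of $B_r$ to $o$ raises $E$ by at most $AE_{r+1}$.*

*Proof.* Let $1\le k<R$, and move all spins of $B_k$ to $o$. The only surviving terms of $E_k$ are $h(o,\phi_j)\le a|y_j|^2$, one for each occupied bond from $B_k$ to a site $j\notin B_k$.

Before the move, that bond had energy at least $\lambda|y_j|^2$. Also $V(\phi_j)=2D|y_j|^2$, and each $j$ occurs at most $2d$ times. These old terms belong to $E_{k+1}$ and not to $E_{k-1}$. So the move changes $E$ by at most

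$$A(E_{k+1}-E_{k-1})-E_k .$$

The case $k=r$ is the second assertion.

Put $\Delta=E-\min E$. The change is at least $-\Delta$, and $E_k\ge E_{k-1}$. Therefore

$$E_{k-1}-\Delta\le\alpha\,(E_{k+1}-\Delta).$$

Iterating $r$ times gives $E_{r+1}-\Delta\le\alpha^rE_R\le CR^dT^2\le T$. ∎

### *(c) Probability of a closed bond*

Fix sites $u\ne v$. We use the following terms.

- A site is *linear* if it is occupied, differs from $u$ and $v$, and has exactly two occupied neighbours.
- A bond is *deep* if it is the middle bond of a self-avoiding occupied path of $2r$ sites.
- A bond is *thin* if it is the middle bond of a self-avoiding occupied path of $2R+4$ sites whose $2R+2$ inner sites are linear.
- $N(e)$ is the set of occupied bonds meeting $B_R$.

If $e$ is thin, then $B_R$ consists of the inner sites of its path. Every self-avoiding occupied path from $u$ to $v$ through $e$ then uses all of $N(e)$.

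**Lemma 3.** *Let $T$ be small. Let $\mathcal H$ be an event of positive probability that prescribes the states of some bonds, with no bond of $N(e)$ prescribed closed. If $\mathcal H$ does not prescribe $e$, then*

*(i) $\mu(e\text{ closed}\mid\mathcal H)\le e^{-c\beta}$;*

*(ii) $\mu(e\text{ closed}\mid\mathcal H)\le e^{-\sigma\beta+C\Gamma}$ if $e$ is deep;*

*(iii) $\mu(e\text{ closed}\mid\mathcal H)\ge e^{-\sigma\beta-C\Gamma}$ if $e$ is thin.*

*Whether or not $\mathcal H$ prescribes $e$,*

*(iv) $\mu(|y_i|^2>\sqrt T\mid\mathcal H)\le T$ for each end $i$ of $e$.*

*Proof.* Condition also on the folded spins outside $B_R$ and on the bonds outside $N(e)$. All bounds will be uniform in these data.

The factor $2^{k(\omega)}$ in (3) now varies by a factor at most $2^{|N(e)|}\le e^{C\Gamma}$, so we may drop it at that cost. Summing over the unprescribed bonds leaves the weight $e^{-\beta E}\Pi$. Here $\Pi=\prod_f(1-e^{-\beta g_f})$, the product being over the bonds of $N(e)$ prescribed open. Requiring $e$ to be closed multiplies this weight by $e^{-\beta g_e}$.

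Let $\Pi^*$ be the value of $\Pi$ when all spins of $B_R$ equal $o$. It is almost surely positive. Since $1-e^{-tz}\ge t(1-e^{-z})$ for $t\in[0,1]$ and $z\ge0$,

$$\Pi^*\prod_{i\in B_R}\rho_i^{2d}\le\Pi\le\Pi^* .$$

For $\Phi=E$ or $\Phi=E+g_e$, with normalised a priori measure, we claim that

$$\Pi^*e^{-\beta\min\Phi-C\Gamma}\le\int e^{-\beta\Phi}\,\Pi\,d\phi\le\Pi^*e^{-\beta\min\Phi}.\tag{5}$$

The upper bound is immediate. For the lower bound, restrict each spin to lie within $T$ of its value in a minimiser and to satisfy $\rho_i\ge cT$. Each spin retains measure at least $cT^{n-1}$. As $\Phi$ is $C$-Lipschitz in each spin, the total loss is at most $e^{C|B_R|\ln\beta}\le e^{C\Gamma}$.

By (5), the conditional probability that $e$ is closed equals

$$\exp\big(-\beta m+O(\Gamma)\big),\qquad m=\min(E+g_e)-\min E .$$

Lemma 2 gives $m\ge\min(E_{r+1}+g_e)-T$. This is at least $\sigma_1^--T$, which proves (i). If $e$ is deep, keep only the terms on its path. This gives $m\ge\sigma_r^--T\ge\sigma-2T$, which proves (ii).

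Let $e$ be thin, and start from a minimiser of $E$. By Lemma 2, moving $B_r$ to $o$ costs at most $AT$. The set $B_{r-1}$ is now a path of $2r$ sites whose two outer neighbours equal $o$. Place a minimiser for $\sigma_r^+$ on it. This shows $m\le AT+\sigma_r^+\le\sigma+CT$, which proves (iii).

Finally, if $|y_i|^2>\sqrt T$, then Lemma 2 and (2) give $E-\min E\ge(\lambda+2D)\sqrt T-T$. By (5), this event has probability at most $e^{-c\sqrt\beta+C\Gamma}\le T$. ∎

We apply Lemma 3 through the following **sampling rule**. Give every lattice bond an independent uniform variable $U_e\in[0,1]$, independent of $\eta$. Given $\eta$, choose a set of occupied bonds to be *tested*, and visit them in a fixed order.

- Skip $e$ if a bond of $N(e)$ has already been found closed.
- Otherwise declare $e$ closed exactly when $U_e$ is at most its conditional probability of being closed, given the earlier findings.

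At the end, sample all remaining variables from their conditional law. The outcome has law $\mu$, and Lemma 3 applies at every step that is not skipped.

### *(d) Conversion into impurities*

The next two lemmas concern percolation only, and hold for every integer $R\ge1$. Let $Q_f$ be the set of sites within distance $R$ of an end of the lattice bond $f$.

**Lemma 4.** *Mark lattice bonds independently with probability $\delta$. Let $W$ be the union of the vacant sites and the sets $Q_f$ with $f$ marked. Then $W$ is stochastically dominated by an independent set of sites of density $\min(1,\,p+\delta e^{CR^d})$.*

*Proof.* Fix a site $z$, and let $\mathcal W$ be an event of positive probability prescribing $W$ off $z$. The variable $\eta_z$ is independent of $\mathcal W$.

Let $z\in Q_f$. If $f$ can be marked on $\mathcal W$, then $\mathcal W$ prescribes $Q_f\setminus\{z\}\subset W$. Let $\mathcal W'$ be the part of the prescription outside $Q_f$. It is independent of the mark of $f$ and of $\eta$ on $Q_f$. Hence

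$$\mathbb P(f\text{ marked},\mathcal W)=\delta\,\mathbb P(\mathcal W'),\qquad \mathbb P(\mathcal W)\ge p^{|Q_f|}\,\mathbb P(\mathcal W').$$

Summing over the at most $CR^d$ choices of $f$ gives $\mathbb P(z\in W\mid\mathcal W)\le p+\delta e^{CR^d}$. Revealing the sites one at a time gives the domination. ∎

The second lemma adapts the enhancement method of Aizenman and Grimmett [16].

**Lemma 5.** *Mark lattice bonds independently with probability $s\le1/2$. Let $\mathcal C$ be the event that some self-avoiding occupied path from $u$ to $v$ contains no marked thin bond. There is $\kappa\ge e^{-CR^d}$, depending only on $R,d,p_0$, such that*

$$\mathbb P(\mathcal C)\le(1+Cw)\,\tau^\Lambda_{p+w}(u,v)$$

*whenever $\operatorname{dist}(u,v)\ge2R+3$ and $0\le w\le\kappa s$.*

*Proof.* Condition on $u$ and $v$ being occupied, and write $F(p,s)$ for the probability of $\mathcal C$. In this proof we allow $p\in[p_0,1-p_0/2]$.

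Consider a bond on a given self-avoiding occupied path from $u$ to $v$. It is thin exactly when the $R+1$ path sites on each side are interior to the path and have no further occupied neighbours. Occupying more sites cannot make it thin. So $\mathcal C$ is increasing in $\eta$ and decreasing in the marks. By Russo's formula, $-\partial_pF$ is the expected number of pivotal sites, and $-\partial_sF$ is the expected number of pivotal marks.

Suppose a site $z$ is pivotal. We produce a pivotal mark by changes near $z$.

*Step 1.* Make $z$ vacant, so that $\mathcal C$ fails. Erase, one at a time, the marks on bonds with an end within distance $3R+3$ of $z$. If $\mathcal C$ occurs at some stage, the last erased mark is pivotal, and we stop.

*Step 2.* Otherwise $z$ is still pivotal after all these erasures. Thinness depends only on sites within distance $R+1$ of the ends of a bond. Hence the set $Z$ of marked thin bonds is now unaffected by changes of $\eta$ within distance $2R+2$ of $z$.

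Occupy $z$, and take a shortest occupied path $\pi$ from $u$ to $v$ avoiding $Z$. Every occupied path from $u$ to $v$ avoiding $Z$ passes through $z$. Choose a set $I$ of $2R+2$ consecutive interior sites of $\pi$ containing $z$. Vacate all neighbours of $I$ that are not on $\pi$.

No bond meeting $I$ belongs to $Z$, and $\pi$ is shortest. So a site of $I$ has no neighbours on $\pi$ other than its predecessor and successor. All sites of $I$ are therefore linear, and the middle bond of $I$ is thin. The path $\pi$ survives. Every self-avoiding occupied path from $u$ to $v$ avoiding $Z$ still passes through $z$, and hence through all of $I$. The mark of the middle bond is thus pivotal.

These steps change at most $CR^d$ variables, all within distance $CR$ of the pivotal bond. Each site change multiplies the probability by at least $p_0/2$, and erasing a mark does not reduce it. Each resulting pair (configuration, pivotal bond) has at most $e^{CR^d}$ preimages. Therefore

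$$-\partial_pF\le e^{CR^d}(-\partial_sF).$$

With this $C$, put $\kappa=p_0e^{-CR^d}$. For $p\le1-p_0$, the function $t\mapsto F(p+\kappa t,s-t)$ is nondecreasing on $[0,s]$. It follows that

$$F(p,s)\le F(p+\kappa s,0)\le F(p+w,0)=\frac{\tau^\Lambda_{p+w}(u,v)}{(1-p-w)^2}.$$

Multiplying by $(1-p)^2$ proves the lemma. ∎

## IV. Results

Subsection (a) treats both anisotropies together. Subsections (b) and (c) evaluate $\sigma$ for each type, and (d) compares their exponents.

### *(a) Correlations and the phase boundary*

**Theorem 1.** *There are constants $C_0,T_0>0$ with the following property. Put*

$$w_\pm(T)=\exp\!\Big(-\frac\sigma T\pm C_0\Big(\ln\frac1T\Big)^{d+1}\Big).$$

*For $T\le T_0$, $p\in[p_0,1-p_0]$, every $\Lambda$, and $\operatorname{dist}(u,v)\ge C_0\ln(1/T)$,*

$$(1-2\sqrt T)\,\tau^\Lambda_{p+w_+}(u,v)\;\le\;G^\Lambda(u,v)\;\le\;(1+2\sqrt T)\,\tau^\Lambda_{p+w_-}(u,v).\tag{6}$$

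*The lower bound holds for all $u\ne v$. Both bounds also hold in infinite volume.*

*Proof of the upper bound.* Use the sampling rule to test the thin bonds. Mark $e$ if $U_e\le s$, where $s=e^{-\sigma\beta-C\Gamma}$ is the bound in Lemma 3(iii).

A marked thin bond $e$ is either found closed or skipped. In both cases $N(e)$ contains a closed bond, so no open self-avoiding path from $u$ to $v$ uses $e$. Thus $u\leftrightarrow v$ implies $\mathcal C$, and (4) gives $G^\Lambda(u,v)\le\mathbb P(\mathcal C)$. For $C_0$ large, $w_-\le\kappa s$ and $C_0\ln\beta\ge2R+3$. Lemma 5 then gives the bound.

*Proof of the lower bound.* Call a lattice bond *near* if it has an end within distance $R+1$ of $u$ or $v$. Test all deep bonds and all occupied near bonds. Mark a near bond if $U_e\le e^{-c\beta}$. Mark any other lattice bond if $U_e\le\delta=e^{-\sigma\beta+C\Gamma}$. The marks are independent of each other and of $\eta$.

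By Lemma 3(i) and (ii), every bond found closed is marked. If $e$ is skipped, some $f\in N(e)$ was found closed, and an end of $e$ lies in $Q_f$. So *every closed tested bond has an end in $Q_f$ for some marked $f$.*

Define two events:

- $\mathcal A$: no marked bond has an end within distance $2R+2$ of $u$ or $v$.
- $\mathcal B$: some path from $u$ to $v$ avoids all vacant sites and all $Q_f$ with $f$ marked.

For small $T$, $\mathbb P(\mathcal A)\ge1-T$. Given $\mathcal A$, the remaining marks are independent with density $\delta$. Since $\delta e^{CR^d}\le w_+$ for $C_0$ large, Lemma 4 gives $\mathbb P(\mathcal B\mid\mathcal A)\ge\tau^\Lambda_{p+w_+}(u,v)$.

On $\mathcal A$, all occupied near bonds are open. Each bond of a self-avoiding occupied path from $u$ to $v$ is deep or near, and hence tested. So $u\leftrightarrow v$ on $\mathcal A\cap\mathcal B$.

Consider any $\omega$ in which $u\leftrightarrow v$ and all occupied near bonds are open. Lemma 3(iv) applies to a bond at $u$ and to a bond at $v$, with $\mathcal H$ prescribing all of $\omega$. It gives $\mu[\rho_u\rho_v\mid\omega]\ge(1-\sqrt T)(1-2T)$. By (4),

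$$G^\Lambda(u,v)\ge(1-T)(1-2T)(1-\sqrt T)\,\tau^\Lambda_{p+w_+}(u,v),$$

and the prefactor exceeds $1-2\sqrt T$ for small $T$.

All constants are independent of $\Lambda$, so both bounds pass to infinite volume. ∎

**Theorem 2.** *Let $\varepsilon=p_c-p>0$ be small, and put $\ell=\ln(1/\varepsilon)$.*

- *If $\sigma/T\ge\ell+2C_0(\ln\ell)^{d+1}$, then $M>0$.*
- *If $\sigma/T\le\ell-2C_0(\ln\ell)^{d+1}$, then $G(0,v)$ decays exponentially.*

*In particular (1) holds. It also holds if $T_c$ is defined by the divergence of $\chi$ or of $\xi$.*

*Proof.* Decrease $T_0$ so that $w_\pm$ are increasing on $(0,T_0]$. At both boundary temperatures in the statement, $\Gamma=(1+o(1))(\ln\ell)^{d+1}$.

In the first case, therefore, $w_+<\varepsilon$, and (6) gives $M^2\ge\frac12\Theta(p+w_+)^2>0$. In the second case, if $T\le T_0$, then $w_->\varepsilon$. So $p+w_->p_c$, and (6) gives exponential decay.

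If $T>T_0$, each bond is closed with conditional probability at least $s=\min(1/2,e^{-4/T_0})$. The closed bonds thus dominate independent marks of density $s$. Lemma 5 with $R=1$ gives $G\le C\tau_{p+\kappa s}$ at large distances. Here $\kappa s$ is a fixed positive number, which exceeds $\varepsilon$ when $\varepsilon$ is small. ∎

### *(b) Bilinear exchange anisotropy ($\lambda$)*

**Corollary 1.** *For $D=0$ and $0<\lambda\le1$, the wall energy is $\sigma=4\sqrt\lambda$. Hence*

$$T_c(\lambda,p)\sim\frac{4\sqrt\lambda}{\ln[1/(p_c-p)]}\qquad(p\uparrow p_c).$$

The wall profile used below is classical [17], and the lower bound is of discrete Bogomolny type [18]. We include the short calculation.

*Proof.* We show that $\sigma=2\sqrt{a^2-b^2}$ for any couplings $0\le b<a$. Replacing each $y_k$ by $|y_k|$ times a fixed unit vector does not raise the energy, so we may take $n=2$.

For unit vectors, $(1-xx')^2=(x-x')^2+y^2y'^2$. By the Cauchy–Schwarz inequality,

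$$b\,|yy'|+\sqrt{a^2-b^2}\,|x-x'|\le a(1-xx').$$

Thus $h\ge\sqrt{a^2-b^2}\,|x-x'|$. Summing along the chain gives $\sigma\ge2\sqrt{a^2-b^2}$.

For $b=0$ an abrupt reversal attains this bound. For $b>0$, take

$$x_k=-\tanh qk,\qquad y_k=\operatorname{sech}qk,\qquad \cosh q=a/b .$$

Then $x_k-x_{k+1}=y_ky_{k+1}\sinh q$ and $1-x_kx_{k+1}=y_ky_{k+1}\cosh q$, so equality holds on every bond. Truncating the tails changes the energy arbitrarily little. Finally, $a^2-b^2=4\lambda$. ∎

So $T_c$ is not linear in $\lambda$ near the threshold. For example, its values at $\lambda=0.1,\,0.4,\,0.9$ tend to the ratio $1:2:3$, which no affine function of $\lambda$ has.

### *(c) Single-site anisotropy ($D$)*

**Corollary 2.** *For $\lambda=0$,*

$$4\sqrt{D(1-D)}\le\sigma\le4\sqrt{D(1+D)}\quad(0<D\le\tfrac12),\qquad \sigma=2\quad(D\ge\tfrac12).$$

*Hence $T_c(D,p)\sim2/\ln[1/(p_c-p)]$ as $p\uparrow p_c$, for every $D\ge1/2$.*

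*Proof.* Again take $n=2$, with $S=(\cos\theta,\sin\theta)$. Share each $V$ equally between the two adjacent bonds. A bond then carries the energy

$$\big[1+D\cos(\theta+\theta')\big]\big[1-\cos(\theta-\theta')\big]+D\big[1-\cos(\theta+\theta')\big].$$

The first bracket lies between $1-D$ and $1+D$. Replacing it by a constant $K\ge D$ gives the bilinear energy with $a=K+D$ and $b=K-D$. By the preceding proof, its wall energy is $4\sqrt{KD}$. This proves the two bounds.

At $D=1/2$ the lower bound equals 2. The energy $\sigma$ is nondecreasing in $D$, and an abrupt reversal always costs 2. So $\sigma=2$ for $D\ge1/2$. ∎

The change from broad to abrupt walls is familiar for chains [19], and we do not claim that $1/2$ is the optimal constant. It covers the four values $D=0.5,\,1,\,2,\,2.5$ for which [1] fitted straight lines in $p$. Those four lines are distinct and extrapolate to zero between $p=0.87$ and $p=0.99$. The true curves all end at $p_c$, with infinite slope, and the ratio of any two tends to 1.

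### *(d) Critical exponents*

Let $\chi_P(t)$ and $\xi_P(t)$ be defined like $\chi$ and $\xi$, with $\tau_{p_c+t}$ in place of $G$. The percolation exponents are the limits, as $t\downarrow0$,

$$\gamma_P=\lim\frac{\ln\chi_P(t)}{\ln(1/t)},\qquad \nu_P=\lim\frac{\ln\xi_P(t)}{\ln(1/t)},\qquad \beta_P=\lim\frac{\ln\Theta(p_c-t)}{\ln t}.$$

**Theorem 3.** *Let $\lambda+D>0$. At $p=p_c$,*

$$\lim_{T\to0}\frac{\ln\chi}{\sigma/T}=\gamma_P,\qquad \lim_{T\to0}\frac{\ln\xi}{\sigma/T}=\nu_P .$$

*Along $T=\vartheta\,T_c(p)$, for any fixed $0<\vartheta<1$,*

$$\lim_{p\uparrow p_c}\frac{\ln M}{\ln(p_c-p)}=\beta_P .$$

*The existence of the percolation exponents need not be assumed. Each identity holds with upper limits on both sides, and also with lower limits on both sides.*

*Proof.* At $p=p_c$, Theorem 1 gives

$$\tfrac12\big(\chi_P(w_+)-1\big)\le\chi\le2\chi_P(w_-)+C(\ln\beta)^d,\qquad \xi_P(w_+)\le\xi\le\xi_P(w_-).$$

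Both $w_\pm(T)$ decrease continuously to zero as $T\to0$, and $\ln(1/w_\pm)\sim\sigma/T$. Taking logarithms proves the first two identities, for upper and for lower limits.

At $T=\vartheta T_c$, Theorem 2 gives $w_+=\varepsilon^{1/\vartheta+o(1)}\le\varepsilon/2$. Also $G\le\tau_p$ by (4). Hence

$$\tfrac12\,\Theta(p_c-\varepsilon/2)^2\le M^2\le\Theta(p_c-\varepsilon)^2,$$

which proves the third identity. ∎

Thus, with $e^{-\sigma/T}$ as the thermal variable, the exponents at the end point depend neither on the type of anisotropy, nor on its strength, nor on $n$. The same is then true of the ratios $\beta_P/\nu_P$ and $\gamma_P/\nu_P$, whenever they are defined.

## V. Summary

At low temperature the correlations of the impure anisotropic ferromagnet lie between those of two site percolation models. Up to the error in Theorem 1, the anisotropy enters only through the wall energy $\sigma$ of a chain. This extends the leading-order Ising law of [5–7] to continuous spins, with the exact constant. Near the threshold, $T_c$ grows as $\sqrt\lambda$ for bilinear exchange anisotropy. For single-site anisotropy it is asymptotically independent of $D\ge1/2$. The linear fits of [1] may interpolate well at moderate dilution, but they cannot describe the whole phase boundary.

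At the end point $(p_c,0)$ the two anisotropies have identical exponents. Our theorems do not determine the exponents at a fixed $p<p_c$ as $T\to T_c(p)>0$, which is the regime simulated in [1]. There, symmetry suggests the diluted Ising class [20] for both anisotropies. The estimates of [1] give $2\beta/\nu+\gamma/\nu=2.74$ and $2.55$, against the hyperscaling value 3, so they may be effective exponents of small systems. These last two remarks are not proved here.

Our constants are not uniform as the anisotropy tends to zero, and the crossover to the isotropic power law [4] remains open.

## References

1. O. Mallick and M. Acharyya, *Phase transitions in the anisotropic XY ferromagnet with quenched nonmagnetic impurity*, arXiv:2309.09659.
2. P. Dario and C. Garban, *Phase transitions for the XY model in non-uniformly elliptic and Poisson-Voronoi environments*, arXiv:2311.16546.
3. Y. R. Pei, *Correlation comparisons and critical curves for disordered XY models*, arXiv:2609.14201.
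4. G. Khairnar, C. Lerch and T. Vojta, *Phase boundary near a magnetic percolation transition*, arXiv:2011.03390.
5. T. K. Bergstresser, J. Phys. C **10**, 3831 (1977).
6. M. Aizenman, J. T. Chayes, L. Chayes and C. M. Newman, J. Phys. A **20**, L313 (1987).
7. L. Chayes and R. H. Schonmann, Ann. Appl. Probab. **10**, 1182 (2000).
8. H. E. Stanley, R. J. Birgeneau, P. J. Reynolds and J. F. Nicoll, J. Phys. C **9**, L553 (1976).
9. A. Coniglio, Phys. Rev. Lett. **46**, 250 (1981).
10. R. B. Stinchcombe, J. Phys. C **13**, 3723 (1980).
11. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
12. M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987); R. M. Burton and M. Keane, Commun. Math. Phys. **121**, 501 (1989); G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).
13. R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).
14. U. Wolff, Phys. Rev. Lett. **62**, 361 (1989).
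15. K.-O. Widman, Manuscripta Math. **5**, 299 (1971).
16. M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).
17. I. G. Gochev, Sov. Phys. JETP **58**, 115 (1983); Ya. I. Granovskii and A. S. Zhedanov, Theor. Math. Phys. **71**, 438 (1987).
18. J. M. Speight and R. S. Ward, Nonlinearity **7**, 475 (1994).
19. O. V. Billoni, V. Pianet, D. Pescia and A. Vindigni, arXiv:1104.4007.
20. H. G. Ballesteros, L. A. Fernández, V. Martín-Mayor, A. Muñoz Sudupe, G. Parisi and J. J. Ruiz-Lorenzo, Phys. Rev. B **58**, 2740 (1998).
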